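\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\te}{\theta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diag}{\mathrm{diag}}

\title[Simple noncommutative tori are AT algebras]
{Simple noncommutative tori are AT~algebras:
a proof without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\setcounter{section}{-1}

\begin{abstract}
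We give a short proof of Phillips' theorem that simple noncommutative
tori of any dimension are AT~algebras.
The approximating circle algebras are obtained from Bott periodicity,
and no classification theorem for simple C*-algebras is used.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

A real skew symmetric $d \times d$ matrix $\te$ determines a
noncommutative torus $A_{\te}$, generated by $d$ unitaries whose
multiplicative commutators are the scalars $\exp (2 \pi i \te_{j,k})$.
Call a finite direct sum of algebras $C (S^1, M_n)$ a
\emph{circle algebra}, and a direct limit of a sequence of circle
algebras an \emph{AT~algebra}.
Phillips proved (Theorem~3.8 of~\cite{Ph}) that whenever $A_{\te}$ is
simple, it is an AT~algebra with real rank zero.
The purpose of this paper is to prove this theorem directly.

The case $d = 2$ is due to Elliott and Evans~\cite{EE}, and the case
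$d = 3$ to Q.~Lin~\cite{LQ}.
Large families in higher dimensions were handled by Boca~\cite{Bc},
Kishimoto~\cite{Ks}, and H.~Lin~\cite{Ln1}.
Phillips starts from the Elliott--Evans theorem and shows by induction
on $d$ that $A_{\te}$ has tracial rank zero, using Kishimoto's work and
the theory of finite group actions with the tracial Rokhlin property.
He then applies H.~Lin's classification theorem~\cite{Ln2}.
Later developments give a deduction which is quicker to state but rests
on more theory.
The algebra $A_{\te}$ is approximately divisible~\cite{BKR}, hence
$\mathcal{Z}$-stable~\cite{TW}, and it is quasidiagonal (for instance
by~\cite{TWW}), so the classification in Corollary~6.2 of~\cite{MS}
applies to it.
See~\cite{EG} for classification in the wider setting of nilpotent
groups.
All proofs of the general case known to us end by constructing an
AT~algebra with the right K-theory and identifying it with $A_{\te}$
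through a classification theorem.

Here we approximate the generators $u_1, \ldots, u_d$ themselves.
Let $S_1, \ldots, S_d$ be the coordinate shifts on
$\ell^2 ((\Z / N \Z)^d)$.
Up to scalars, the unitaries $u_j \otimes S_j$ describe parallel
transport along the edges of a grid of mesh $1/N$, in a bundle of
$A_{\te}$-modules over the ordinary $d$-torus.
Because the edges are short, all that matters, up to a small error, is
the isomorphism class of this bundle.
By Bott periodicity, its K-theory class is determined by finitely many
projections and unitaries, and it follows that a multiple of the bundle
has coefficients in a circle algebra.
Thus the unitaries $u_j \otimes 1_m \otimes S_j$ lie close to an image of
a circle algebra.
So far $\te$ is arbitrary.
When $A_{\te}$ is simple, the gauge automorphisms are approximately
inner, which lets us replace $S_j$ by~$1$.
Finally, we do all this for two relatively prime matrix sizes, and return
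to $A_{\te}$ by approximate divisibility.

There is no induction on $d$, and the Elliott--Evans theorem is obtained
as a special case.
Tracial rank, Rokhlin properties, the Universal Coefficient Theorem, and
the computation of $K_* (A_{\te})$ and its order play no role.
Besides Bott periodicity and textbook facts on vector bundles, we quote
the description of the rational rotation algebras, semiprojectivity of
circle algebras, and Elliott's local characterization of AT~algebras.
Real rank zero is read off at the end from~\cite{BDR}.

Several ideas come from earlier work.
Our bundle is a twisted form of the Mishchenko bundle.
The relation between bundles and approximate representations goes back to
Connes, Gromov, and Moscovici~\cite{CGM}; see also~\cite{CD} and, for the
torus,~\cite{Ha}.
The use of large finite covers to make a bundle vary slowly is due to
Gromov and Lawson~\cite{GL}, and Hanke and Schick~\cite{HS} treat a
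sequence of covers at once by working over a product C*-algebra.
Powers of the generators are also central, in a different way,
in~\cite{Ph}.
Approximate divisibility of $A_{\te}$ is due to Blackadar, Kumjian, and
R{\o}rdam~\cite{BKR}.

Section~\ref{Sec:NCT} collects the known facts about $A_{\te}$ that we
need, with proofs.
Section~\ref{Sec:Bundles} contains the new argument, and the theorem is
deduced in Section~\ref{Sec:AT}.

Throughout, $\N = \{ 1, 2, \ldots \}$ and $\T^d = \R^d / \Z^d$.
Functions on $\T^d$ are identified with periodic functions on $\R^d$, and
$\delta_1, \ldots, \delta_d$ is the standard basis of $\Z^d$.
For a possibly rectangular matrix $c$ over a C*-algebra,
$c \otimes 1_m$ is the block diagonal sum of $m$ copies of~$c$.
The symbol $\sim$ stands for Murray--von Neumann equivalence of
projections, possibly of different matrix sizes.
We put $A_{\infty} = \ell^{\infty} (\N, A) / c_0 (\N, A)$, and embed $A$
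in $A_{\infty}$ as the constant sequences.

\section{Noncommutative tori}\label{Sec:NCT}

This section fixes notation and records two consequences of simplicity:
approximate innerness of the gauge automorphisms, and approximate
divisibility.

\begin{ntn}\label{N:Torus}
From now on, $\te$ is a real skew symmetric $d \times d$ matrix with
$d \geq 2$.
We write $A_{\te}$ for the universal C*-algebra on unitaries
$u_1, \ldots, u_d$ satisfying
$u_k u_j = \exp (2 \pi i \te_{j,k}) u_j u_k$.
For $x \in \Z^d$, set
\[
u (x) = \exp \Big( \pi i \sum_{j < k} \te_{j,k} x_j x_k \Big)
    u_1^{x_1} \cdots u_d^{x_d}.
\]
Then $u (\delta_j) = u_j$ and
\begin{equation}\label{Eq:Weyl}
u (x) u (y) = \exp (\pi i \langle \te x, y \rangle) \, u (x + y).
\end{equation}
The \emph{gauge action} $\gamma$ of $\T^d$ on $A_{\te}$ is given by
$\gamma_s (u (y)) = \exp (2 \pi i \langle s, y \rangle) u (y)$.
By~(\ref{Eq:Weyl}), we have $\Ad (u (x)) = \gamma_{\te x}$.
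\end{ntn}

\begin{dfn}\label{D:Nondeg}
We call $\te$ \emph{nondegenerate} if $\te x \notin \Z^d$ for every
nonzero $x \in \Z^d$.
\end{dfn}

The first lemma is classical; see~\cite{Sl}, and Sections~1 and~2
of~\cite{Ph}.

\begin{lem}\label{L:Simple}
Simplicity of $A_{\te}$ is equivalent to nondegeneracy of $\te$.
When these conditions hold, $\te \Z^d$ has dense image in $\T^d$, every
$\gamma_s$ is approximately inner, and $A_{\te}$ has exactly one tracial
state.
\end{lem}

\begin{proof}
If $x \neq 0$ and $\te x \in \Z^d$, then $u (x)$ is central.
It is not a scalar, since $\gamma$ does not fix it.
So $A_{\te}$ is not simple.

Let $\te$ be nondegenerate.
If the character of $\T^d$ given by $y \in \Z^d$ is trivial on the image
of $\te \Z^d$, then $\te y \in \Z^d$ by skew symmetry, so $y = 0$.
The image is therefore dense, and every $\gamma_s$ is a pointwise limit of
automorphisms $\Ad (u (x))$.
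In particular, closed ideals and tracial states are $\gamma$-invariant.
Checking on the elements $u (x)$, one sees that
$\int_{\T^d} \gamma_s (c) \, ds = \tau (c) 1$ for a tracial state $\tau$,
and this formula shows that $\tau$ is faithful.
Hence every nonzero closed ideal contains $1$, and every tracial state
equals~$\tau$.
\end{proof}

Next is the form of approximate divisibility that we need.
As in~\cite{BKR}, it comes from an approximately central rotation
algebra.
A rational one will do.

\begin{lem}\label{L:Div}
Suppose $\te$ is nondegenerate and $a, b \in \N$ are relatively prime.
Then there is a unital homomorphism
$M_a \oplus M_b \to (A_{\te})_{\infty}$ whose range commutes
with~$A_{\te}$.
\end{lem}

\begin{proof}
Put $n = a + b$.
By Lemma~\ref{L:Simple}, there are distinct nonzero
$x_1, x_2, \ldots \in \Z^d$ with $\te x_r \to 0$ in $\T^d$.
Their Euclidean norms tend to infinity, so the vectors
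$s_r = x_r / (n \| x_r \|^2)$ tend to $0$, while
$\langle s_r, x_r \rangle = 1/n$.
Using density again, choose $y_r \in \Z^d$ with $\te y_r$ so close to
$s_r$ in $\T^d$ that
\[
\te y_r \to 0 \ \text{in } \T^d
\qquad \text{and} \qquad
\exp (2 \pi i \langle \te y_r, x_r \rangle) \to \exp (2 \pi i / n).
\]
The sequences $(u (x_r))_r$ and $(u (y_r))_r$ define unitaries
$v, w \in (A_{\te})_{\infty}$ which commute with $A_{\te}$ and satisfy
$w v = \exp (2 \pi i / n) v w$.
So it is enough to embed $M_a \oplus M_b$ unitally in the rational
rotation algebra $A_{1/n}$.

The algebra $A_{1/n}$ is the endomorphism algebra of a complex vector
bundle $E$ of rank $n$ over $\T^2$ (see~\cite{HKS} and Section~3
of~\cite{Rf}).
Complex vector bundles over $\T^2$ are determined by their rank and first
Chern number, and every integer is the Chern number of a line bundle.
Since $a \Z + b \Z = \Z$, there are line bundles $L_1$ and $L_2$ with
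$E \cong L_1^{\oplus a} \oplus L_2^{\oplus b}$.
This decomposition gives the embedding.
\end{proof}

\section{Bundles over the torus and circle algebras}\label{Sec:Bundles}

The goal of this section is to approximate the generators of $A_{\te}$,
taken with a suitable multiplicity, from a circle algebra.
The multiplicity must be prime to a number $q$ given in advance, so that
Lemma~\ref{L:Div} can be applied later.
Nondegeneracy is not needed until Corollary~\ref{C:Mult}.

We begin with a standard substitute for cancellation; see~\cite{Bl}.

\begin{lem}\label{L:Cancel}
Let $p$ and $p'$ be full projections in matrix algebras over a unital
C*-algebra, with the same class in $K_0$.
Then $p \otimes 1_n \sim p' \otimes 1_n$ for all sufficiently large~$n$.
\end{lem}

\begin{proof}
Let $\alpha$ and $\beta$ be their classes in the Murray--von Neumann
semigroup.
Then $\alpha + \zeta = \beta + \zeta$ for some $\zeta$.
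By fullness, there is $k$ such that $\zeta$ is a summand of both
$k \alpha$ and $k \beta$.
So in any sum which contains $k \alpha$ or $k \beta$, a further term
$\alpha$ may be exchanged for $\beta$.
For $n \geq 2 k$, this gives
$n \alpha = k \alpha + (n - k) \beta = n \beta$.
\end{proof}

The next lemma is the source of the circle algebras.

\begin{lem}\label{L:Bott}
Let $D$ be a unital C*-algebra, let $P \in C (\T^d, M_k (D))$ be a
projection with $P (t) \sim 1_D$ for all $t$, and let $q \in \N$.
Then there are $m \in \N$ prime to $q$, a circle algebra $B$, a
homomorphism $\ph \colon B \to M_l (D)$ for some $l$, and a projection
$Q \in C (\T^d, B)$, such that $P \otimes 1_m \sim \ph \circ Q$ over
$C (\T^d, D)$.
\end{lem}

\begin{proof}
Split exactness and Bott periodicity give
$K_i (C (\T, D)) \cong K_i (D) \oplus K_{i+1} (D)$, with indices mod~$2$.
Iterating, we get an isomorphism
\begin{equation}\label{Eq:Bott}
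K_0 (C (\T^d, D)) \cong
   \bigoplus_{I \subset \{ 1, \ldots, d \}} K_{|I|} (D),
\end{equation}
natural in $D$, whose coordinate at $I = \varnothing$ is induced by
evaluation at~$0$.

The coordinates of $[P]$ are integer combinations of the classes of
finitely many projections and unitaries in matrix algebras over $D$.
Each such unitary is the image of the standard generator of $C (S^1)$
under a unital homomorphism to that matrix algebra.
Each such projection $p$ is the image of $(1, 0)$ under the unital
homomorphism $(f, g) \mapsto f (1) p + g (1) (1 - p)$ defined on
$C (S^1) \oplus C (S^1)$.
Take the block diagonal sum of all these maps, including enough extra
copies of the unitary $1_D$ to make the total matrix size $h$ prime
to~$q$.
We obtain a finite disjoint union $X$ of circles and a unital
homomorphism $\ph_0 \colon C (X) \to M_h (D)$ such that every coordinate
of $[P]$ is in the range of $(\ph_0)_*$.

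The coordinate of $h [P]$ at $\varnothing$ is
$h [1_D] = (\ph_0)_* [1]$.
By naturality of~(\ref{Eq:Bott}), there is therefore a class
\[
\xi \in K_0 \big( C (\T^d, C (X)) \big) = K^0 (\T^d \times X)
\]
whose image is $h [P]$ and whose restriction to $\{ 0 \} \times X$
is~$[1]$.
In particular, $\xi$ has rank one everywhere.
Choose $r \geq d + 1$ prime to $q$, and write $r \xi = [F] - c [1]$, where
$F$ is a vector bundle of rank $r + c$.
Since $\T^d \times X$ is a finite complex of dimension at most $r$, the
bundle $F$ has a trivial summand of rank $c$ (Chapter~9, Section~1
of~\cite{Hu}).
So $r \xi = [Q_0]$ for a projection $Q_0$ of constant rank $r$ over
$\T^d \times X$.

The projections $P \otimes 1_{h r}$ and $\ph_0 \circ Q_0$ (with $\ph_0$
applied entrywise) have the same class in $K_0 (C (\T^d, D))$.
The first is full because it is full at each point of $\T^d$.
The second is full because $Q_0$ is full and $\ph_0$ is unital.
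Lemma~\ref{L:Cancel} gives $n$ prime to $q$ with
$P \otimes 1_{h r n} \sim \ph_0 \circ (Q_0 \otimes 1_n)$.
Take $m = h r n$ and $Q = Q_0 \otimes 1_n$.
Let $B$ be the matrix algebra over $C (X)$ in which $Q$ takes its values,
and let $\ph$ be the corresponding amplification of~$\ph_0$.
\end{proof}

We apply this to the bundle whose transition functions are, up to
scalars, the unitaries $u (N y)$.
To get estimates which are uniform in $N$, we treat all $N$ at once.
In what follows, $c \doteq c'$ means that $c = \lambda c'$ for some
$\lambda \in \C$ with $| \lambda | = 1$, and elements of an algebra
multiply matrices over that algebra entrywise.

\begin{lem}\label{L:Frames}
Let $q \in \N$.
There are $l, m \in \N$ with $m$ prime to $q$, a circle algebra $B$, a
projection $Q \in C (\T^d, B)$, and, for each $N \in \N$, a homomorphism
$\ph_N \colon B \to M_l (A_{\te})$ and a function
$W_N \colon \R^d \to M_{l \times m} (A_{\te})$, such that:
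\begin{enumerate}
\item\label{F:1}
$W_N (t)^* W_N (t) = 1_m$ and $W_N (t) W_N (t)^* = \ph_N (Q (t))$ for
$t \in \R^d$.
\item\label{F:2}
$W_N (t + y) \doteq W_N (t) u (N y)$ for $t \in \R^d$ and $y \in \Z^d$.
\item\label{F:3}
The family $(W_N)_{N \in \N}$ is uniformly equicontinuous on $[0, 1]^d$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $D = \ell^{\infty} (\N, A_{\te})$.
Let $\te_N$ be a skew symmetric matrix whose entries lie in $[-1, 1]$ and
are congruent mod $2 \Z$ to those of $N^2 \te$.
For $y \in \Z^d$ and $t \in \R^d$, define a unitary in $D$ by
\[
g_y (t) = \big( \exp (\pi i \langle \te_N y, t \rangle) \, u (N y)
   \big)_{N \in \N}.
\]
As the $\te_N$ are bounded, $g_y \colon \R^d \to D$ is norm continuous.
By~(\ref{Eq:Weyl}), we have
$u (N y) u (N z) = \exp (\pi i \langle \te_N y, z \rangle) u (N (y + z))$.
Since $\langle \te_N y, z \rangle + \langle \te_N z, y \rangle = 0$, it
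follows that
\begin{equation}\label{Eq:Cocycle}
g_y (t) \, g_z (t + y) = g_{y + z} (t).
\end{equation}

Lift the square roots of a fine partition of unity on $\T^d$ to get
continuous functions $f_1, \ldots, f_k \colon \R^d \to [0, 1]$, each with
support of diameter less than $1$, such that
$\sum_{r = 1}^k \sum_{z \in \Z^d} f_r (t + z)^2 = 1$ for all~$t$.
Let $V (t) \in M_{k \times 1} (D)$ be the column with entries
\[
V_r (t) = \sum_{z \in \Z^d} f_r (t + z) \, g_z (t)^*.
\]
Each sum is locally finite and has at most one nonzero term at each
point.
So $V$ is continuous and $V (t)^* V (t) = 1$.
By~(\ref{Eq:Cocycle}), $g_z (t + y)^* = g_{y + z} (t)^* g_y (t)$, whence
$V (t + y) = V (t) g_y (t)$.
Thus $P = V V^*$ is periodic, and is a projection in $C (\T^d, M_k (D))$
with $P (t) \sim 1_D$ for all~$t$.

Lemma~\ref{L:Bott} provides $m$, $B$, $\ph$, $l$, $Q$, and a continuous
function $Z \colon \T^d \to M_{l \times k m} (D)$ with
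$Z^* Z = P \otimes 1_m$ and $Z Z^* = \ph \circ Q$.
Put $W (t) = Z (t) (V (t) \otimes 1_m)$.
Then
\[
W (t)^* W (t) = 1_m, \qquad W (t) W (t)^* = \ph (Q (t)), \qquad
W (t + y) = W (t) g_y (t).
\]
Let $\ph_N$ and $W_N$ be the $N$-th coordinates of $\ph$ and $W$.
These identities give (\ref{F:1}) and~(\ref{F:2}), and (\ref{F:3}) is the
uniform continuity of $W$ on $[0, 1]^d$.
\end{proof}

\begin{ntn}\label{N:Shift}
Given $N \in \N$, let $\Lambda = \{ 0, 1, \ldots, N - 1 \}^d$, and index
the matrix units $e_{x, y}$ of $M_{N^d}$ by $x, y \in \Lambda$.
Let $\sigma_j$ be the permutation of $\Lambda$ which adds $\delta_j$
mod~$N$.
The matrices $S_j = \sum_{x \in \Lambda} e_{\sigma_j (x), x}$, for
$1 \leq j \leq d$, are commuting unitaries.
\end{ntn}

\begin{prp}\label{P:Main}
Let $q \in \N$ and $\ep > 0$.
There are $m, N \in \N$, both prime to $q$, a circle algebra $B'$, and a
homomorphism $\psi \colon B' \to M_m (A_{\te}) \otimes M_{N^d}$ such that
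\[
\dist \big( u_j \otimes 1_m \otimes S_j, \, \psi (B') \big) < \ep
\qquad \text{for } 1 \leq j \leq d.
\]
\end{prp}

\begin{proof}
Apply Lemma~\ref{L:Frames}.
By part~(\ref{F:3}), we can fix $N$ prime to $q$ such that
\begin{equation}\label{Eq:Slow}
\big\| W_N ((x + \delta_j) / N) - W_N (x / N) \big\| < \ep
\qquad \text{for } x \in \Lambda \text{ and } 1 \leq j \leq d.
\end{equation}
For $x \in \Z^d$, put $Y_x = W_N (x / N) u (x)^*$.
Part~(\ref{F:2}) and~(\ref{Eq:Weyl}) give, for $y \in \Z^d$,
\[
Y_{x + N y} \doteq W_N (x / N) \, u (N y) \, u (x + N y)^* \doteq Y_x.
\]
Also $u (x + \delta_j)^* u_j u (x) \doteq 1$.
So for $x \in \Lambda$ we have
\[
Y_{\sigma_j (x)} u_j Y_x^* \doteq Y_{x + \delta_j} u_j Y_x^*
  \doteq W_N ((x + \delta_j) / N) \, W_N (x / N)^*.
\]
By~(\ref{Eq:Slow}) and part~(\ref{F:1}), there are thus scalars
$\lambda_{j, x}$ such that
\begin{equation}\label{Eq:Entry}
\big\| Y_{\sigma_j (x)} u_j Y_x^*
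   - \lambda_{j, x} \ph_N (Q (x / N)) \big\| < \ep.
\end{equation}

Now write $\Phi = \ph_N \otimes \id_{M_{N^d}}$, and set
\[
Y = \sum_{x \in \Lambda} Y_x \otimes e_{x, x}, \qquad
p = \sum_{x \in \Lambda} Q (x / N) \otimes e_{x, x}, \qquad
b_j = \sum_{x \in \Lambda} \lambda_{j, x} Q (x / N)
        \otimes e_{\sigma_j (x), x}.
\]
Then $p$ and $b_j$ are in $B \otimes M_{N^d}$, and part~(\ref{F:1}) gives
$Y^* Y = 1$ and $Y Y^* = \Phi (p)$.
The corner $B' = p (B \otimes M_{N^d}) p$ is a circle algebra, because
complex vector bundles over $S^1$ are trivial.
The formula $\psi (b) = Y^* \Phi (b) Y$ defines a homomorphism from $B'$
to $M_m (A_{\te}) \otimes M_{N^d}$.

As a $\Lambda \times \Lambda$ block matrix,
$Y (u_j \otimes 1_m \otimes S_j) Y^* - \Phi (b_j)$ is zero outside the
positions $(\sigma_j (x), x)$, and its blocks in these positions are
those estimated in~(\ref{Eq:Entry}).
Since $\sigma_j$ is a permutation, its norm is less than $\ep$.
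Multiplying by $Y^*$ on the left and by $Y$ on the right, we get
$\| u_j \otimes 1_m \otimes S_j - \psi (p b_j p) \| < \ep$.
\end{proof}

\begin{cor}\label{C:Mult}
Suppose $\te$ is nondegenerate, and let $q \in \N$ and $\ep > 0$.
There are $a \in \N$ prime to $q$, a circle algebra $B$, and a
homomorphism $\psi \colon B \to M_a (A_{\te})$ such that
$\dist (u_j \otimes 1_a, \, \psi (B)) < \ep$ for $1 \leq j \leq d$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{P:Main} with $\ep / 2$, and put $a = m N^d$.
Diagonalize the commuting unitary matrices $1_m \otimes S_j$
simultaneously.
This turns $u_j \otimes 1_m \otimes S_j$ into
$\diag (\gamma_{s_1} (u_j), \ldots, \gamma_{s_a} (u_j))$, with
$s_1, \ldots, s_a \in \T^d$ independent of~$j$.
Each $\gamma_{s_r}$ is approximately inner by Lemma~\ref{L:Simple}.
Hence there is a unitary $w \in M_a (A_{\te})$ with
\[
\| w (u_j \otimes 1_m \otimes S_j) w^* - u_j \otimes 1_a \| < \ep / 2
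\qquad \text{for } 1 \leq j \leq d.
\]
Compose the homomorphism of Proposition~\ref{P:Main} with $\Ad (w)$.
\end{proof}

\section{The direct limit decomposition}\label{Sec:AT}

It remains to remove the multiplicity in Corollary~\ref{C:Mult} and to
pass from approximations to a direct limit.
For the second step we use Elliott's local characterization of
AT~algebras (Theorem~4.3 of~\cite{El}; see also Section~7
of~\cite{CSSWW}).
It is a perturbation result, analogous to the local characterization of
AF~algebras.

\begin{thm}[Elliott]\label{T:Local}
Let $A$ be a separable C*-algebra.
Suppose that every finite subset of $A$ can be approximated arbitrarily
well from a subalgebra which is a finite direct sum of matrix algebras
over $C (S^1)$, $C ([0, 1])$, and $\C$.
Then $A$ is an AT~algebra.
\end{thm}

The following routine reformulation is more convenient.

\begin{cor}\label{C:Local}
Let $A$ be a C*-algebra generated by unitaries $u_1, \ldots, u_d$.
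Suppose that for every $\ep > 0$ there are a circle algebra $B$ and a
homomorphism $\psi \colon B \to A_{\infty}$ with
$\dist (u_j, \psi (B)) < \ep$ for all $j$.
Then $A$ is an AT~algebra.
\end{cor}

\begin{proof}
Polynomials in the $u_j$ and $u_j^*$ are dense in $A$, so every finite
subset of $A$ can be approximated from some $\psi (B)$.
Circle algebras are semiprojective (Chapter~14 of~\cite{Lo}), so $\psi$
lifts to a homomorphism $B \to \ell^{\infty} (\N, A)$.
Taking a sufficiently late coordinate, we may assume that
$\psi (B) \subset A$.

Now $\psi (B)$ is a finite direct sum of algebras $C (K, M_n)$ with
$K \subset S^1$ closed.
Given such a $K$, divide $S^1$ into short closed arcs, and define
$f \colon K \to S^1$ as follows.
On arcs contained in $K$, let $f$ be the identity.
In any other arc $J$, pick an interior point not in $K$, and send each
point of $K \cap J$ to the endpoint of $J$ on the same side of the chosen
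point.
Then $f$ is continuous and uniformly close to the standard generator of
$C (K)$.
Moreover, $C^* (f) \cong C (f (K))$, and $f (K)$ is either $S^1$ or a
finite disjoint union of closed arcs and points.
So Theorem~\ref{T:Local} applies.
\end{proof}

By Lemma~\ref{L:Simple}, the next theorem covers all simple
noncommutative tori.

\begin{thm}[Phillips]\label{T:AT}
For every $d \geq 2$ and every nondegenerate real skew symmetric
$d \times d$ matrix $\te$, the algebra $A_{\te}$ is simple, is an
AT~algebra, and has real rank zero.
\end{thm}

\begin{proof}
Write $A = A_{\te}$, and let $\ep > 0$.
Corollary~\ref{C:Mult} with $q = 1$ gives a number $a$ and a homomorphism
$\psi_1 \colon B_1 \to M_a (A)$.
With $q = a$, it gives a number $b$ prime to $a$ and a homomorphism
$\psi_2 \colon B_2 \to M_b (A)$.
Here $B_1 \oplus B_2$ is a circle algebra, and each pair
$(u_j \otimes 1_a, \, u_j \otimes 1_b)$ is at distance less than $\ep$
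from the range of $\psi_1 \oplus \psi_2$.

By Lemma~\ref{L:Div}, there is a homomorphism
\[
\rho \colon M_a (A) \oplus M_b (A) = A \otimes (M_a \oplus M_b)
   \longrightarrow A_{\infty}
\]
such that $\rho (c \otimes 1_a, \, c \otimes 1_b) = c$ for all $c \in A$.
Each $u_j$ is therefore at distance less than $\ep$ from the range of
$\rho \circ (\psi_1 \oplus \psi_2)$.
Corollary~\ref{C:Local} shows that $A$ is an AT~algebra.

By Lemma~\ref{L:Simple}, $A$ is simple and has only one tracial state.
A simple unital AT~algebra whose projections separate its tracial states
has real rank zero (Theorem~2 of~\cite{BDR}), and this gives the last
assertion.
\end{proof}

\end{document}
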